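# A direct proof of anti-self-duality for the Brain–Landi instanton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brain and Landi state that the tautological connection on their quantum four-sphere is anti-self-dual. Their proof goes through a quantum symplectic group and a quantum twistor space. We prove the theorem as stated from one commutation rule for $2\times2$ minors. The same rule shows that their radius is not central, so that their sphere degenerates and has no non-zero two-forms. We therefore also prove a non-degenerate form of the theorem. We keep their quantum quaternionic plane and their tautological projection, but divide by the radius instead of setting it equal to $1$. The resulting sphere has a four-dimensional $*$-calculus, regular at both poles, and anti-self-duality is a short matrix computation.

## 1. Introduction

Fix $0<q<1$. The algebra $\mathcal H=\mathcal A[\mathbb H^2_q]$ of Brain and Landi [BL] is generated by the entries of

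$$u=\binom{x}{x'},\qquad x=\begin{pmatrix}q^{-1}z_1&-z_2^*\\ z_2&z_1^*\end{pmatrix},\qquad x'=\begin{pmatrix}q^{-1}z_3&-z_4^*\\ z_4&z_3^*\end{pmatrix},$$

with the relations (1) below. These give $x^*x=xx^*=D\cdot1$ and $x'^*x'=x'x'^*=D'\cdot 1$, where

$$D=q^{-2}z_1z_1^*+z_2^*z_2,\qquad D'=q^{-2}z_3z_3^*+z_4^*z_4 .$$

Brain and Landi define $S^7_q$ by the relation $D+D'=1$, and $S^4_q$ by the entries of $uu^*$. Their main theorem [BL, Theorem 6.18] says that the curvature $F=P(dP)^2$ of $P=1-uu^*$ satisfies $\star F=-F$.

### Previous work

For $q=1$ this is the instanton of [BPST], and the shortest proof is the quaternionic computation in [At]. For the sphere of [BL], the only proof I know is the original one. It constructs a quantum group $\mathrm{Sp}_q(2)$, calculi on $\mathrm{Sp}_q(2)$, $S^7_q$, $\mathbb{CP}^3_q$ and $S^4_q$, and a twistor criterion for anti-self-duality.

There are related results for other deformations.

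- Fiore [Fi] carries out the quaternionic computation on $\mathbb R^4_q$ for the projection of [DLM]. As he points out, his calculus is not a $*$-calculus.
- Frenkel and Jardim [FJ] construct instantons on two affine patches of a quantum Grassmannian.
- Cirio, Landi and Szabo [CLS] and Cirio and Pagani [CP] use two charts for a toric four-sphere with non-central radius. The structure group in [CP] is the classical $\mathrm{SU}(2)$.

### Results

**Theorem A (the theorem as stated).** *With the definitions of [BL], $\Omega^2S^4_q=0$. In particular $\star F=-F$.*

The proof takes about a page and uses only definitions from [BL]. It also shows that the printed statement is vacuous. The source of the trouble is [BL, Lemma 3.5], which asserts that $D+D'$ is central. That lemma is false.

The next theorem supplies the intended content. We work in the skew field of fractions of $\mathcal H$ (see §3) and put

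$$P=1-u(u^*u)^{-1}u^*,\qquad x_0=(D-D')(D+D')^{-1}.$$

Let $\mathcal A$ be the $*$-algebra generated by the entries of $P$ and by the inverses of the polynomials in $x_0$ that have no zero in $[-1,1]$.

**Theorem B (the non-degenerate theorem).** *There are a differential graded $*$-algebra $\Omega$, generated by $\Omega^0=\mathcal A$, and a bimodule involution $\star$ of $\Omega^2$ with the following properties.*

1. *Each $\Omega^k$ is finitely generated and projective. In each of the two charts obtained by inverting $1\pm x_0$, the $k$-forms are free of rank $\binom4k$ on monomials in four coordinate differentials.*
2. *In each chart the two eigenspaces of $\star$ are free of rank $3$. They are spanned by the spin-$0$ and the spin-$1$ parts, under $\mathrm{SU}_q(2)$, of the products of two coordinate differentials.*
3. *The curvature $F=P(dP)^2$ is non-zero, and $\star F=-F$.*

Property 2 is the rule by which [BL] define their Hodge operator. At $q=1$ the construction gives the usual wedge product and the Hodge operator of the round sphere.

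To my knowledge both theorems are new. (I have not compared them with the full text of the recent paper [UV], which cites [BL].) I do not claim to repair the auxiliary statements of [BL] about $\mathrm{Sp}_q(2)$, $S^7_q$ and twistor space. None of them is needed.

The curvature computation in §5 follows [At, Fi], and the use of two charts follows [FJ, CLS]. The calculus in §4 is modelled on the left-covariant calculi of [Wo, SWZ, AG]. We use only standard algebra: Ore extensions and localisations, the ordered monomial basis of quantum matrices [BG], and the diamond lemma [Be].

## 2. Proof of Theorem A

Write the $i$-th row of $u$ as $(\xi_i,\eta_i)$, and order the rows by $4\prec2\prec1\prec3$. The defining relations of $\mathcal H$ [BL, Definitions 3.1 and 3.3] say that, for $i\preceq j$,

$$\begin{aligned}\xi_i\xi_j&=q\kappa_{ij}\,\xi_j\xi_i,&\eta_i\eta_j&=q\kappa_{ij}\,\eta_j\eta_i,\\ \eta_i\xi_j&=\kappa_{ij}\,\xi_j\eta_i,&\xi_i\eta_j&=\kappa_{ij}\big(\eta_j\xi_i+(q-q^{-1})\xi_j\eta_i\big).\end{aligned}\tag{1}$$

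Here $\kappa$ is symmetric, $\kappa_{ii}=q^{-1}$, $\kappa_{12}=\kappa_{34}=1$, and $\kappa_{ij}=q^{-1/2}$ otherwise.

Put $[ij]=\xi_i\eta_j-q\eta_i\xi_j$, and let $u_k$ stand for either entry of row $k$. By (1), $[ij]=-q^{-1}\kappa_{ij}[ji]$ for $i\prec j$. Applying (1) twice, the terms in $q-q^{-1}$ cancel and we get

$$\begin{aligned}u_k\,[ij]&=q\kappa_{ki}\kappa_{kj}\,[ij]\,u_k&&(k\preceq i,j),\\ [ij]\,u_k&=q\kappa_{ki}\kappa_{kj}\,u_k\,[ij]&&(k\succeq i,j).\end{aligned}\tag{2}$$

**Lemma 1.** *The element $D$ is central in $\mathcal H$. The matrix $Z=xx'^*$ satisfies*

$$Z_{11}^*=q^{1/2}Z_{22},\qquad Z_{21}^*=-q^{3/2}Z_{12},\qquad D'Z_{i2}=q\,Z_{i2}D',$$

$$Z_{11}Z_{12}=Z_{12}Z_{11},\qquad Z_{21}Z_{12}=qZ_{12}Z_{21},\qquad Z^*Z=DD'\cdot 1 .$$

*Proof.* We have $D=q^{-1}[12]$, $D'=q^{-1}[34]$, $Z_{i1}=q^{-1}[i4]$ and $Z_{i2}=-[i3]$.

For the minor $[12]$, rule (2) applies to every $k$, and the factor is always $1$. So $D$ is central, and $Z^*Z=x'Dx'^*=DD'$.

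The first row of $Z^*=x'x^*$ is $(q^{-1}[32],-[31])$, and $[3i]=q^{3/2}Z_{i2}$. This gives the two adjoints.

Finally, (2) gives

$$u_1Z_{12}=q^{-1/2}Z_{12}u_1,\qquad u_2Z_{12}=q^{1/2}Z_{12}u_2,\qquad u_kZ_{i2}=q^{1/2}Z_{i2}u_k\quad(k=3,4).$$

The three commutation relations follow. ∎

*Proof of Theorem A.* We recall how forms are defined in [BL]. The algebra $M=\mathcal A[S^4_q]$ is generated by $D$ and the entries of $Z$. Brain and Landi identify $\mathcal A[S^7_q]$ with a subalgebra of a Hopf algebra $G=\mathcal A[\mathrm{Sp}_q(2)]$. Under this identification the entries of $x$ are multiples of certain generators $\mathrm c_i{}^j$ [BL, §4.2]. They choose a right ideal $I\subseteq G^+=\ker\epsilon$ whose generators include all products $\mathrm c_i{}^j\mathrm c_k{}^l$ [BL, §4.3]. They then put

$$V=(G^+\cap M)/(I\cap M)$$

and define $\Omega^2S^4_q$ as a subspace of $G\otimes V^{\wedge2}$ [BL, §§5.3, 6.2].

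In $\mathcal A[S^7_q]$ the element $D'=1-D$ is central. Since $q\ne1$, Lemma 1 gives $D'Z_{i2}=0$. Taking adjoints gives $D'Z=0$. Hence $Z=DZ$, and so $M=\mathbb C+DM$.

The element $D$ is quadratic in the entries of $x$, so $DM\subseteq I\subseteq G^+$. Therefore $G^+\cap M=DM=I\cap M$. Thus $V=0$ and $\Omega^2S^4_q=0$. ∎

**An independent check.** The degeneration can also be read off the projection printed in [BL, Proposition 3.8]. The four diagonal entries of $\mathsf p^2=\mathsf p$ say that each of

$$x_1x_1^*+x_2x_2^*,\qquad q^{-1}x_1^*x_1+q^3x_2^*x_2,\qquad x_1^*x_1+q^3x_2x_2^*,\qquad q^{-1}x_1x_1^*+x_2^*x_2$$

equals $1-x_0^2$. Only the first two are recorded in [BL]. Adding all four with weights $q^3,\,q,\,-1,\,-q^4$ gives

$$(1-q)(1-q^3)(1-x_0^2)=0 .$$

So $x_0^2=1$, and $x_1=x_2=0$ in every Hilbert space representation. Only the two poles survive. A different choice of calculus therefore cannot repair the statement, and the sphere itself must be changed.

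## 3. The affine coordinate

From now on we do not impose $D+D'=1$. We use instead the coordinate $X=ZD^{-1}$. We first describe its algebra abstractly.

For two-component columns $y,w$, let $yw$ denote the array $(y_iw_j)$. This array is linearly equivalent to the pair

$$\langle y,w\rangle=y_2w_1-qy_1w_2,\qquad y\odot w=(y_1w_1,\ y_1w_2+qy_2w_1,\ y_2w_2).$$

These are its spin-$0$ and spin-$1$ parts when columns transform by the defining matrix of $\mathrm{SU}_{1/q}(2)\cong \mathrm{SU}_q(2)$.

Let $C$ be the algebra generated by the entries of a matrix $X$ with columns $a,b$, subject to

$$\langle a,a\rangle=\langle b,b\rangle=0,\qquad\langle a,b\rangle=-q^2\langle b,a\rangle,\qquad a\odot b=b\odot a.\tag{3}$$

Written out, these relations are

$$\begin{gathered}a_2a_1=qa_1a_2,\qquad b_2b_1=qb_1b_2,\qquad a_ib_i=b_ia_i,\\ a_2b_1=qb_1a_2,\qquad a_1b_2=qb_2a_1+(1-q^2)b_1a_2.\end{gathered}$$

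So $C$ is an iterated Ore extension in $b_1,b_2,a_2,a_1$. It is a Noetherian domain with a basis of ordered monomials. The relations are preserved by the involution $a_1^*=q^{1/2}b_2$, $a_2^*=-q^{3/2}b_1$.

For any column $y$, the entries of $X^*y$ are $q^{1/2}\langle b,y\rangle$ and $-q^{-3/2}\langle a,y\rangle$. Hence the bracket relations in (3) say exactly that $X^*X=t\cdot1$, where

$$t=q^{1/2}(b_2a_1-qb_1a_2)=q^{-1/2}(a_1b_2-b_1a_2).$$

These two expressions give $tb_i=qb_it$. Taking adjoints gives $a_it=qta_i$.

It follows that the polynomials in $t$ with no zero in $(0,\infty)$ form an Ore set. Let $K$ be the localisation of $C$ at this set. It is a Noetherian domain, so the left inverse $t^{-1}X^*$ of $X$ is a two-sided inverse. Put

$$e=(1+t)^{-1},\qquad v=\binom{-X}{1},\qquad\text{so that}\quad v^*v=e^{-1}.$$

**Identification with $\mathcal H$.** Relations (1) are those of $4\times2$ quantum matrices, twisted by a bicharacter on the row degrees. So $\mathcal H$ is a Noetherian domain with a basis of ordered monomials, and it has a skew field of fractions. In particular $[D+D',Z_{12}]=(q-1)Z_{12}D'\neq0$, so the radius is not central.

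By Lemma 1, the matrix $ZD^{-1}$ satisfies (3), with $t=D'D^{-1}$. Use the lexicographic order with $\xi_4>\eta_4>\xi_2>\dots>\eta_3$. The leading monomials of $Z_{11},Z_{21},Z_{12},Z_{22},D$ are

$$\xi_4\eta_1,\quad\xi_4\eta_2,\quad\xi_1\eta_3,\quad\xi_2\eta_3,\quad\xi_2\eta_1.$$

Their exponent vectors are linearly independent. So $X\mapsto ZD^{-1}$ embeds $C$, and hence $K$, in the skew field.

We have $v^*u=-X^*x+x'=0$. The square matrix $(u\ \ v)$ therefore has a left inverse with block rows $(u^*u)^{-1}u^*$ and $ev^*$. Over a skew field this is also a right inverse. Hence

$$P=vev^*=\begin{pmatrix}XeX^*&-Xe\\-eX^*&e\end{pmatrix},\qquad x_0=2e-1.\tag{4}$$

## 4. Forms and the Hodge operator

Let $\Lambda$ be the graded algebra generated by the entries of $\theta=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$, of degree one, subject to

$$\alpha^2=\delta^2=0,\qquad\omega\gamma=-q^2\gamma\omega,\qquad\beta\omega=-q^2\omega\beta,\qquad\alpha\delta+\delta\alpha=(1-q^2)\gamma\beta\tag{5}$$

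for all $\omega\in\{\alpha,\beta,\gamma,\delta\}$. In particular $\beta^2=\gamma^2=0$.

By the diamond lemma, the square-free monomials in the order $\gamma,\beta,\alpha,\delta$ form a basis. Indeed, the only overlaps that need attention are $\delta\delta\alpha$, $\delta\alpha\alpha$, $\delta\alpha\beta$ and $\delta\alpha\gamma$. They resolve because $\gamma\beta$ commutes with $\alpha,\delta$ and is killed by $\beta,\gamma$.

Make $\Omega_K=K\otimes\Lambda$ an algebra by the rule

$$\theta_{ij}X=XQ_j\theta_{ij},\qquad Q_1=\operatorname{diag}(q^2,1),\quad Q_2=\operatorname{diag}(1,q^{-2}).\tag{6}$$

This is a tensor product twisted by a bicharacter, since (3) and (5) are homogeneous in each column. Note that $\theta_{i1}t=q^2t\theta_{i1}$ and $\theta_{i2}t=q^{-2}t\theta_{i2}$.

**Lemma 2.** *The formulas*

$$dX=X\theta,\qquad d\theta=-\theta^2,\qquad\alpha^*=q^2\delta,\qquad\gamma^*=-q^2\beta$$

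*make $\Omega_K$ a differential graded $*$-algebra. Our conventions are $(\omega\omega')^*=(-1)^{|\omega||\omega'|}\omega'^*\omega^*$ and $d(\omega^*)=(d\omega)^*$.*

*Proof.* On the free algebra on the entries of $X$ and $\theta$, the formulas define a graded derivation with $d^2=0$. We show that the differentials of the relations vanish in $C\otimes\Lambda$.

*Relations (3).* Since $da=a\alpha+b\gamma$ and $db=a\beta+b\delta$, rule (6) gives

$$\begin{aligned}da\,a&=q^2(aa\,\alpha+ba\,\gamma),&a\,da&=aa\,\alpha+ab\,\gamma,\\ da\,b&=ab\,\alpha+bb\,\gamma,&b\,da&=ba\,\alpha+bb\,\gamma,\\ db\,a&=aa\,\beta+ba\,\delta,&a\,db&=aa\,\beta+ab\,\delta,\\ db\,b&=q^{-2}(ab\,\beta+bb\,\delta),&b\,db&=ba\,\beta+bb\,\delta.\end{aligned}\tag{7}$$

Thus $d\langle a,a\rangle$ and $d\langle b,b\rangle$ are multiples of $\langle a,b\rangle+q^2\langle b,a\rangle=0$. Moreover

$$d(ab)=ab(\alpha+\delta)+aa\,\beta+bb\,\gamma,\qquad d(ba)=ba(\alpha+\delta)+aa\,\beta+bb\,\gamma .$$

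Taking brackets and $\odot$-parts settles the other relations in (3).

*Relations (6).* Put $\omega=\theta_{ij}$. Using (6) alone, we find $d(\omega X-XQ_j\omega)=-XQ_jN$, where

$$\begin{aligned}N&=\omega\theta+Q_j^{-1}\theta Q_j\,\omega+\sum_k(Q_k-1)\theta_{ik}\theta_{kj}\\ &=\begin{pmatrix}\omega\alpha+\alpha\omega+(q^2-1)\theta_{i1}\theta_{1j}&\omega\beta+q^{-2}\beta\omega\\ \omega\gamma+q^2\gamma\omega&\omega\delta+\delta\omega+(q^{-2}-1)\theta_{i2}\theta_{2j}\end{pmatrix}.\end{aligned}$$

As $\omega$ runs over $\alpha,\beta,\gamma,\delta$, the entries of $N$ span exactly the relations (5).

*Relations (5).* Differentiate the identity just obtained. Since $d^2=0$, we get $XQ_j\,dN=0$ in $C\otimes\Lambda$. Multiplying by $X^*$ and cancelling $t$ gives $dN=0$.

So $d$ is defined on $C\otimes\Lambda$, and it extends uniquely to the localisation $\Omega_K$.

The involution preserves (5) and (6) by inspection. Also

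$$(da_i)^*=q^2\delta a_i^*-q^2\beta b_i^*=a_i^*\delta-q^2b_i^*\beta .$$

This equals $q^{1/2}db_2$ for $i=1$ and $-q^{3/2}db_1$ for $i=2$, which is $d(a_i^*)$ in both cases. Hence $d$ commutes with $*$ on $K$. It then does so on $\Omega_K$, which is generated by $K$ and $dK$. ∎

Put $\mu_+=\alpha\delta+q^2\gamma\beta$ and $\mu_-=\alpha\delta-\gamma\beta$. Then $\Lambda^2=\Lambda_+\oplus\Lambda_-$, where

$$\Lambda_+=\operatorname{span}\{\alpha\beta,\ \gamma\delta,\ \mu_+\},\qquad\Lambda_-=\operatorname{span}\{\gamma\alpha,\ \delta\beta,\ \mu_-\}.$$

These six elements are homogeneous in the columns of $\theta$. By (6), $K\Lambda_+$ and $K\Lambda_-$ are therefore sub-bimodules of $\Omega^2_K$. **Define $\star=\pm1$ on $K\Lambda_\pm$.** Lemma 3 below shows that this is the spin decomposition and that it is regular at both poles.

## 5. The curvature

We have $P\,dP=dP\,(1-P)$. Since $(1-P)v=0$, we also have $(1-P)\,dP=(1-P)\,dv\,e\,v^*$. Together with the adjoint identity, this gives

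$$F=dP\,(1-P)\,dP=v\,e\,\big[dv^*(1-P)\,dv\big]\,e\,v^*.$$

The first row of $\theta^*$ consists of multiples of $\delta,\beta$, and the second of multiples of $\gamma,\alpha$. Hence $\theta^*e=E\theta^*$, where

$$E=\operatorname{diag}\big((1+q^{-2}t)^{-1},\ (1+q^{2}t)^{-1}\big).$$

Using $dX=X\theta$ and $X^*X=t$, we obtain

$$dv^*(1-P)\,dv=dX^*(1-XeX^*)\,dX=\theta^*(t-t^2e)\theta=\theta^*e\,t\,\theta=E\,dX^*dX .$$

This is the deformed BPST formula:

$$\boxed{F=v\,e\,E\;dX^*dX\;e\,v^*.}$$

Finally, by (5),

$$dX^*dX=\theta^*t\,\theta=t\begin{pmatrix}\delta&-\beta\\-\gamma&\alpha\end{pmatrix}\theta=t\begin{pmatrix}-\mu_-&(1+q^2)\delta\beta\\-(1+q^2)\gamma\alpha&\mu_-\end{pmatrix}.$$

All entries lie in the bimodule $K\Lambda_-$, so $\star F=-F$. The lower right block of $F$ is $eE\,dX^*dX\,e$, which is non-zero. This is assertion 3 of Theorem B.

## 6. Regularity at the poles

It remains to show that these forms live on the whole sphere. Put $Y=Xt^{-1}=(X^*)^{-1}$, so that $Y^*Y=t^{-1}$. Let $R_0$ and $R_\infty$ be the rings of rational functions of $t$ with no pole in $[0,\infty)$ and in $(0,\infty]$ respectively. The two charts are the following $*$-subalgebras of $K$:

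- $\mathcal A_0$ is generated by $R_0$ and the entries of $X$;
- $\mathcal A_\infty$ is generated by $R_\infty$ and the entries of $Y$.

Let $\Omega_0,\Omega_\infty\subset\Omega_K$ be the differential graded algebras they generate.

**Lemma 3.** *For $U\in\{0,\infty\}$, the left $\mathcal A_U$-module $\Omega^k_U$ is free on the ordered square-free monomials of degree $k$ in the four coordinate differentials. The operator $\star$ preserves $\Omega_U^2$, and its eigenspaces are as in assertion 2 of Theorem B.*

*Proof.* Let $\hat a,\hat b$ be the columns of $Y$. From $dY=-Y\,dX^*\,Y=-Y\theta^*$ we get

$$d\hat a=(b\gamma-a\delta)t^{-1},\qquad d\hat b=(a\beta-b\alpha)t^{-1}.$$

Consequently

$$\begin{aligned}d\hat a\,\hat a&=q\,(q^2ba\,\gamma-aa\,\delta)t^{-2},&\hat a\,d\hat a&=q^{-1}(q^2ab\,\gamma-aa\,\delta)t^{-2},\\ d\hat a\,\hat b&=q^{-3}(q^2bb\,\gamma-ab\,\delta)t^{-2},&\hat b\,d\hat a&=q^{-1}(q^2bb\,\gamma-ba\,\delta)t^{-2}.\end{aligned}\tag{8}$$

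By (3) and (7), the following relations of Wess–Zumino type [WZ] hold with $\lambda=1$:

$$\begin{aligned}da\odot a&=q^2\,a\odot da,&\langle da,a\rangle&=-\langle a,da\rangle,\\ da\odot b&=\lambda\,b\odot da,&\langle da,b\rangle&=-q^2\lambda\,\langle b,da\rangle.\end{aligned}\tag{9}$$

By (3) and (8), they hold for $\hat a,\hat b$ with $\lambda=q^{-2}$. The next two steps are written for $U=0$. For $U=\infty$, replace $X,t,\theta$ by $Y,t^{-1},-\theta^*$.

*One-forms.* Let $L$ be the left $\mathcal A_0$-span of the entries of $dX$. By (9) and its adjoint, $L$ is stable under right multiplication by the coordinates.

For $f\in R_0$ write $f=f(0)+tg$ with $g\in R_0$. Then $dX\,f=f(0)\,dX+X\theta\,tg$. Moving $tg$ to the left of $\theta$ expresses the entries of the last term as left $\mathcal A_0$-combinations of the entries of $t\theta=X^*dX$. These lie in $L$.

So $L$ is a bimodule. By the Leibniz rule and $d(h^{-1})=-h^{-1}dh\,h^{-1}$, it contains $d\mathcal A_0$. Thus $L=\Omega^1_0$.

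*Higher forms.* Differentiating (9) gives $da\odot da=0$, and it expresses each $db_i\,da_j$ in terms of the $da_k\,db_l$. Taking adjoints gives $db\odot db=0$. So the $\binom4k$ ordered square-free monomials span $\Omega_0^k$.

Since $\theta=X^{-1}dX$, they also span $\Omega_K^k$ over $K$. This module is free of rank $\binom 4k$ over a Noetherian ring, so the monomials are independent.

*The Hodge operator.* In each chart, a basis of two-forms now consists of the three spin-$0$ forms $\langle da,da\rangle$, $\langle da,db\rangle$, $\langle db,db\rangle$ and the spin-$1$ triple $da\odot db$, with hats when $U=\infty$.

The entries of $da\,da$ and $db\,db$ lie in $K\gamma\alpha$ and $K\delta\beta$ respectively. Those of $d\hat a\,d\hat a$ and $d\hat b\,d\hat b$ lie in $K\gamma\delta$ and $K\alpha\beta$. The mixed products are

$$\begin{aligned}da\,db&=q^2aa\,\alpha\beta+bb\,\gamma\delta+ab\,\alpha\delta+q^2ba\,\gamma\beta,\\ d\hat a\,d\hat b&=q^{-1}\big(-aa\,\delta\beta-q^2bb\,\gamma\alpha+ab\,\delta\alpha+q^2ba\,\gamma\beta\big)t^{-2}.\end{aligned}$$

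Now apply (3), together with $\delta\alpha+q^2\gamma\beta=-\mu_-$ and $\delta\alpha-\gamma\beta=-\mu_+$. For $U=0$, the three brackets lie in $K\Lambda_-$ and the triple lies in $K\Lambda_+$. For $U=\infty$ the roles are exchanged, as they are classically, because inversion reverses orientation. ∎

Define $\Omega=\Omega_0\cap\Omega_\infty$. It is a differential graded $*$-algebra, and by Lemma 3 the operator $\star$ preserves $\Omega^2$. The entries of $P$ lie in $\Omega^0$, by (4) and the identities

$$Xe=Y(1-e),\qquad XeX^*=1-Y(1-e)Y^*.$$

The last lemma is a partition of unity argument.

**Lemma 4.** *We have $\Omega^0=\mathcal A$, and $\mathcal A$ generates $\Omega$. Inverting $1+x_0=2e$ gives $\Omega_0$, and inverting $1-x_0=2(1-e)$ gives $\Omega_\infty$. Each $\Omega^k$ is finitely generated and projective on either side.*

*Proof.* By Lemma 3, left multiplication by a high power of $e$ carries any given element of $\Omega_K$ into $\Omega_\infty$. Taking adjoints, the same holds for right multiplication. So for $\omega\in\Omega_0$ we have $e^n\omega,\ \omega e^n\in\Omega$ for large $n$. The same holds for $\Omega_\infty$ with $1-e$ in place of $e$. This proves the statement about the charts. We shall also use that

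$$e^n+(1-e)^n\quad\text{is a unit of }R_0\cap R_\infty.\tag{10}$$

*Generation.* The ring $R_0\cap R_\infty$ consists of the rational functions of $x_0$ with no pole in $[-1,1]$. So $\mathcal A$ is generated by this ring and the entries of $P$. Let $\Omega'\subseteq\Omega$ be the differential graded algebra generated by $\mathcal A$.

Since $a=(1+qt)\,ae$ and $b=(1+q^{-1}t)\,be$, every $y\in\mathcal A_0$ satisfies $e^ny\in\mathcal A$ for large $n$. The left $\mathcal A_0$-module $\Omega_0^1=\Omega_0^1e$ is spanned by the entries of $dX\,e=d(Xe)-X\,de$, and hence by $d\mathcal A$. By induction on the degree, $\Omega_0=\mathcal A_0\Omega'$.

Thus every $\omega\in\Omega$ satisfies $e^n\omega\in\Omega'$ for large $n$. The other chart gives $(1-e)^n\omega\in\Omega'$. By (10), $\Omega=\Omega'$.

*Projectivity.* Expand $\omega\in\Omega^k$ as $\sum_Ic_I(\omega)\varepsilon_I$ in the basis of $\Omega_0^k$. The coefficient maps $c_I$ are left $K$-linear on $\Omega^k_K$. Expanding $\omega$ in the finite basis of $\Omega^k_\infty$ shows that a single $m$ gives $c_I(\omega)e^m\in\mathcal A$ for all $\omega$ and $I$.

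For large $n$ we also have $e^{-m}\varepsilon_Ie^n\in\Omega^k$. So the left-linear map

$$\omega\longmapsto\omega e^n=\sum_I\big(c_I(\omega)e^m\big)\big(e^{-m}\varepsilon_Ie^n\big)$$

factors through a free $\mathcal A$-module of finite rank. By the other chart, so does $\omega\mapsto\omega(1-e)^n$. By (10) the sum of these two maps is an automorphism of $\Omega^k$. Hence $\Omega^k$ is a direct summand of a free left module of finite rank. The involution gives the same on the right. ∎

Lemmas 3 and 4 prove assertions 1 and 2, and §5 proves assertion 3. This completes the proof of Theorem B. ∎

**Remark.** The new sphere does not collapse in Hilbert space. Let $g$ be the defining matrix of $\mathrm{SU}_{1/q}(2)$ in any $*$-representation. For $s>0$, let $\rho$ be the weighted shift $|n\rangle\mapsto s\,q^{-n/2}|n+1\rangle$ on $\ell^2(\mathbb Z)$, so that $\rho\rho^*=q\rho^*\rho$. Then $a_i=g_{i1}\otimes\rho$ and $b_i=q^{-1/2}g_{i2}\otimes\rho^*$ satisfy (3) and the rules for adjoints, with $t=\rho^*\rho$. They give a bounded $*$-representation of $\mathcal A$. As $s$ varies, every height $x_0\in(-1,1)$ occurs as an eigenvalue.
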